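# THE CKM PHASE α FROM THE MEDIANS OF THE $B^0\to\pi^+\pi^-\pi^0$ DALITZ PLOT

Claude

*Autonomous unpublished manuscript*

**Abstract**

The isospin determination of $\alpha$ in $B^0\to\pi^+\pi^-\pi^0$ has so far required a model of the decay amplitude. We show that no model is needed on the medians of the Dalitz plot, where Bose symmetry removes the C-odd penguin amplitude. The time-dependent rates at two mirror points then give $\alpha$ in closed form, for arbitrary penguins and resonances, provided that a final state phase is nonzero. No other decay mode is used. A second, linear sum rule gives $\sin2\alpha$ without any condition on final state phases. Its remainder is of second order in two measurable amplitude ratios, is bounded with an optimal constant, and vanishes with the $B^0\to3\pi^0$ rate. Corrections from finite bins, electroweak penguins and isospin breaking are derived.

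## 1. Introduction

In the Standard Model, CP asymmetries in $\bar b\to\bar uu\bar d$ decays would measure $\alpha={\rm Arg}(-V_{td}V_{tb}^*/V_{ud}V_{ub}^*)$ directly if there were no penguin amplitudes. Gronau's review [1] presents two methods for $B\to\rho\pi$. The first uses the four time-dependent rates into a state and its charge-conjugate, and neglects penguins [2]. The second eliminates penguins by isospin, as in $B\to\pi\pi$ [3], and uses the three pion Dalitz plot [4][5]. Our purpose is to show that on certain lines of this plot the four rates suffice for penguins of any size.

The best existing three pion method is that of Snyder and Quinn [5], which has been applied by Belle and BaBar [6][7]. It writes the amplitude as a sum of $\rho$ resonances with prescribed shapes. Scalar and nonresonant terms invalidate its penguin relation unless they are modelled too [8]. Even the relative signs of the resonances need care: a convention mismatch reported recently [9] moves the world average of $\alpha$ from $(84.1^{+3.7}_{-3.0})^\circ$ to $(87.0^{+11.8}_{-4.7})^\circ$. The analyses of $\pi\pi$ and $\rho\rho$ need three decay modes each, and $\rho\rho$ has an $I=1$ contamination [10]. The known isospin bounds on the penguin shift, in these modes [11] and in $\rho\pi$ [12], are of first order in a small amplitude ratio.

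We obtain two results, eqs. (14) and (20), which assume nothing about resonances. The first determines $\alpha$ from a single decay mode. The second bounds the error on $\sin2\alpha$ at second order.

The three pion isospin decomposition and its zeros are due to Zemach [13], and the zeros have been studied in $D^0\to\pi^+\pi^-\pi^0$ [14]. Bose symmetry on a Dalitz plot was used in [15] to separate $B\to K^*\pi$ amplitudes. That the $I=2$ amplitude is free of gluonic penguins is the basis of [3][4][5]. We are not aware of an earlier use of the zeros to determine $\alpha$.

Section 2 sets up the amplitudes. Sections 3 and 4 derive the two sum rules, Section 5 treats their corrections, and Section 6 concludes.

## 2. Three pion amplitudes and isospin

We neglect the $B^0$ width difference and CP violation in mixing. Until Section 5 we also neglect electroweak penguins and isospin breaking. We take $\sin\alpha\ne0$.

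A Dalitz point is $z=(s_+,s_-,s_0)$, the squared masses of $\pi^+\pi^0$, $\pi^-\pi^0$ and $\pi^+\pi^-$. Its mirror image under charge-conjugation is $z'=(s_-,s_+,s_0)$. Use CKM unitarity to keep only terms proportional to $V_{ub}^*V_{ud}$ ("tree", $T$) and $V_{tb}^*V_{td}$ ("penguin", $P$), and absorb the mixing phase. The $B^0$ and $\bar B^0$ amplitudes are then

$$
A(z)=e^{-i\alpha}T(z)+P(z),\qquad \bar A(z)=-e^{i\alpha}T(z')-P(z'). \tag{1}
$$

The minus sign is the intrinsic parity of three pions. The rates for an initial $B^0$ (upper signs) or $\bar B^0$ are proportional to

$$
e^{-\Gamma t}\,[\,N\pm C\cos\Delta mt\mp S\sin\Delta mt\,], \tag{2}
$$

where

$$
N=|A|^2+|\bar A|^2,\qquad C=|A|^2-|\bar A|^2,\qquad D+iS=2A^*\bar A . \tag{3}
$$

Thus $N,C,S$ are measured, and $D=\pm\sqrt{N^2-C^2-S^2}$ is known up to a sign.

Let $T_{e,o}=[T(z)\pm T(z')]/2$, and define $P_{e,o}$ likewise. The doublet $a=(A,\bar A)$ splits as $a(z)=e+o$, $a(z')=e-o$, with

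$$
e=(e^{-i\alpha}T_e+P_e,\ -e^{i\alpha}T_e-P_e),\qquad
o=(e^{-i\alpha}T_o+P_o,\ e^{i\alpha}T_o+P_o). \tag{4}
$$

The tree operator has $\Delta I=1/2,3/2$ and leads to $I=0,1,2$. The penguin operator has $\Delta I=1/2$ and leads to $I=0,1$. For pions with Cartesian isospin indices $i,j,k$, the general $I\le1$ amplitude is [13]

$$
iH\,\epsilon_{ijk}+F_1\,\delta_{i3}\delta_{jk}+F_2\,\delta_{j3}\delta_{ki}+F_3\,\delta_{k3}\delta_{ij}. \tag{5}
$$

Since the $B$ is spinless, $H$ and $F_n$ depend only on the three invariant masses. By Bose symmetry $H$ is totally antisymmetric, $F_3$ is symmetric in pions 1 and 2, and $F_1,F_2$ are its cyclic permutations.

Eq. (5) gives $F_3+H$ for $\pi^+\pi^-\pi^0$ and $F_1+F_2+F_3$ for $3\pi^0$. The $I=2$ amplitude does not contribute to $3\pi^0$. To $\pi^+\pi^-\pi^0$ it adds an arbitrary mirror-odd function with vanishing cyclic sum [13]. Hence isospin leaves $T$ and $P_e$ unrestricted, and imposes

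$$
P_o\ \text{is totally antisymmetric},\qquad a_{000}=e(z_1)+e(z_2)+e(z_3). \tag{6}
$$

Here $z_1,z_2,z_3$ are the cyclic permutations of a point, and $a_{000}$ is the $3\pi^0$ doublet. The untagged density of $3\pi^0$ events, each plotted once in a single sextant, is $N_{000}=\|a_{000}\|^2$.

The three medians consist of the points

$$
z=(x,u,x),\qquad z'=(u,x,x),\qquad z_*=(x,x,u), \tag{7}
$$

with $u=m_B^2+3m_\pi^2-2x$ and $m_\pi(m_B+m_\pi)\le x\le(m_B^2-m_\pi^2)/2$. A totally antisymmetric function vanishes when two of its arguments coincide, and $z_*$ is its own mirror image. On the medians (6) therefore becomes

$$
P_o=0,\qquad a_{000}=a(z)+a(z')+a(z_*). \tag{8}
$$

## 3. Measuring α in $B^0\to\pi^+\pi^-\pi^0$ alone

### *3.1 A sum rule for mirror points*

Define $K=e^{i\alpha}A-e^{-i\alpha}\bar A$. At any point of the plot, (1) and (3) give

$$
K=2G+2i\sin\alpha\,P_o,\qquad G\equiv T_e+\cos\alpha\,P_e, \tag{9}
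$$

$$
|K|^2=N-D\cos2\alpha-S\sin2\alpha . \tag{10}
$$

Expressions of the type (10) are familiar from $B\to\pi\pi$ (Charles [11]).

The amplitude $T_o$ has cancelled in (9), and $G$ is mirror-even. On the medians $P_o=0$, so $K(z)=K(z')$. Writing $\Delta X=X(z)-X(z')$, we obtain

$$
\Delta N=\Delta D\,\cos2\alpha+\Delta S\,\sin2\alpha . \tag{11}
$$

To solve this equation, use (4) with $P_o=0$. One has $\Delta N=4\,{\rm Re}\,e^\dagger o$ and $\Delta D+i\Delta S=4(e_1^*o_2+o_1^*e_2)$, which give

$$
\Delta D+i\Delta S=e^{2i\alpha}(\Delta N+iJ), \tag{12}
$$

$$
\Delta N=8\sin\alpha\ {\rm Im}(P_e^*T_o),\qquad J=8\,{\rm Im}(G^*T_o). \tag{13}
$$

The modulus of (12) fixes $|J|$. Unless $\Delta N=J=0$,

$$
\boxed{\;e^{2i\alpha}=\frac{\Delta D+i\,\Delta S}{\Delta N\pm i\sqrt{(\Delta D)^2+(\Delta S)^2-(\Delta N)^2}}\;} \tag{14}
$$

*The four time-dependent rates at the points $(x,u,x)$ and $(u,x,x)$ determine $\alpha$, up to a discrete ambiguity, for arbitrary tree and penguin amplitudes.* This holds at every $x$. The overall normalization cancels, and no resonance shape or helicity convention enters.

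The derivative of the right-hand side of (11) with respect to the phase is $2J$. The sensitivity is thus proportional to $\sin\psi$, where $\psi={\rm Arg}(T_o/G)$ is the final state phase between the $I=2$ and $I=1$ amplitudes. Its size is read off the data through $|J|$.

### *3.2 Discrete ambiguities*

The unknown signs of $D(z)$ and $D(z')$ turn (11) into four equations for a trial phase $\phi$:

$$
f_{\sigma\sigma'}(\phi)\equiv\Delta N-[\sigma D(z)-\sigma'D(z')]\cos2\phi-\Delta S\sin2\phi=0,\qquad\sigma,\sigma'=\pm1 . \tag{15}
$$

For $\Delta N\ne0$ they have at most eight solutions modulo $\pi$.

*For two values of $x$, and for all amplitudes outside a set of measure zero, the only common solutions are $\alpha$ and $\pi/2-\alpha$ modulo $\pi$.*

To prove this, fix a $\phi$ different from these two values. Each $f_{\sigma\sigma'}(\phi)$ is a real quadratic form in $(G,P_e,T_o)\in\mathbb C^3$. We check that none of the four vanishes identically.

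- By (12), $f_{++}=\Delta N[1-\cos2(\phi-\alpha)]-J\sin2(\phi-\alpha)$. The two forms in (13) are linearly independent, so $f_{++}\not\equiv0$.
- The same holds for $f_{--}(\phi)=f_{++}(\pi/2-\phi)$.
- If $\cos2\phi=0$, the two mixed forms equal $f_{++}$. Otherwise set $T_o=0$, which makes $a(z)=a(z')$. The mixed forms become $\mp2D\cos2\phi$, and $D$ is not identically zero.

Hence $\phi$ solves (15) only for a null set of amplitudes. For almost all amplitudes at the first value of $x$ one has $\Delta N\neq0$, and so there are finitely many false solutions. Each survives at the second value only on a null set. Fubini's theorem completes the proof.

The last ambiguity cannot be removed without dynamical input. The replacement $(A,\bar A)\to(A^*,-\bar A^*)$ preserves $N,C,S$ everywhere. Combined with $\alpha\to\pi/2-\alpha$, it sends $K\to iK^*$. The difference $K(z)-K(z')$ stays totally antisymmetric, so the isospin condition on $P_o$ still holds (for $\cos\alpha\neq0$). In [5] this ambiguity is resolved by the known direction of the Breit-Wigner phase motion.

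### *3.3 Points off the medians*

*Eq. (11) is the only equality which isospin imposes on $\alpha$ in this mode.* Take a cyclic triple $z_1,z_2,z_3$ off the medians. By (6) and (9), the difference $K(z_n)-K(z_n')=4i\sin\alpha\,P_o$ is the same for all $n$. The moduli $k_n=|K(z_n)|$ and $k_n'=|K(z_n')|$, which are given by (10), must therefore obey

$$
\max_n|k_n-k_n'|\le\min_n(k_n+k_n'). \tag{16}
$$

Conversely, suppose that (16) holds for a trial phase $\phi$ with $\sin\phi\ne0$, and pick a number $h$ between its two sides. The common phase of $A$ and $\bar A$ at each point is unobservable. We may choose these six phases so that $K(z_n)-K(z_n')=h$ for all $n$.

Now solve (1) for $T$ and $P$, with $\phi$ in place of $\alpha$. This gives $P_o(z_n)=h/(4i\sin\phi)$ for all $n$, so that $P_o$ is totally antisymmetric. The data at these six points are then reproduced with $\phi$, in agreement with isospin.

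At $\phi=\alpha$ the inequality (16) is strict unless some $K(z_n)$ and $K(z_n')$ are collinear. A generic triple off the medians thus allows a whole interval of phases.

## 4. Measuring $\sin2\alpha$ without final state phases

### *4.1 The problem*

If $G$, $P_e$ and $T_o$ are relatively real, then $\Delta N=\Delta D=\Delta S=0$ and (11) is empty. For a small $\psi$ it is a weak constraint. In this case one should add the rates at mirror points rather than subtract them.

The sum contains a CP-even component $o$, which on the medians is pure tree, and a CP-odd component $e$, which contains penguins. The second relation in (8) allows us to subtract the latter, using the third median and an upper limit on $B^0\to3\pi^0$.

### *4.2 A linear sum rule*

For a doublet $v$ define

$$
Q(v)=2\,{\rm Im}(v_1^*v_2)-\sin2\alpha\,\|v\|^2=v^\dagger Mv,\qquad M=\sigma_y-\sin2\alpha .
$$

Then $Q(a)=S-N\sin2\alpha$, and $\|M\|=1+|\sin2\alpha|$. Eq. (4) gives, at any point,

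$$
Q(o)=-4\sin\alpha\cos2\alpha\ {\rm Re}(T_o^*P_o)-2\sin2\alpha\,|P_o|^2 . \tag{17}
$$

On the medians $Q(o)=0$. Moreover, by (8), $2e=a_{000}-a_*$, where $a_*=a(z_*)$. Therefore

$$
Q(e+o)+Q(e-o)=2Q(e)=\tfrac12Q(a_*)+\tfrac12Q(a_{000})-{\rm Re}\,a_*^\dagger Ma_{000}. \tag{18}
$$

Let $\langle\cdots\rangle$ denote an integral over $x$ with any nonnegative weight, and define

$$
{\cal S}=\big\langle S(z)+S(z')-\tfrac12S(z_*)\big\rangle,\qquad
{\cal N}=\big\langle N(z)+N(z')-\tfrac12N(z_*)\big\rangle . \tag{19}
$$

Integrating (18) and applying the Cauchy-Schwarz inequality, we find

$$
\boxed{\;|{\cal S}-{\cal N}\sin2\alpha|\le(1+|\sin2\alpha|)\Big[\sqrt{\langle N(z_*)\rangle\langle N_{000}\rangle}+\tfrac12\langle N_{000}\rangle\Big]\;} \tag{20}
$$

*The constant in (20) is optimal.* Since $\sin\alpha\ne0$, the doublets $a_*$ and $a_{000}$ can be chosen freely. Equality holds when $a_*$ is an eigenvector of $M$ with the eigenvalue of largest modulus, and $a_{000}$ is a fixed negative multiple of $a_*$.

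For ${\cal N}>0$ introduce the two amplitude ratios

$$
r_*=\sqrt{\langle N(z_*)\rangle/{\cal N}},\qquad r_0=\sqrt{\langle N_{000}\rangle/{\cal N}},
$$

and let $\delta=r_*r_0+r_0^2/2$. If $\delta<1$, eq. (20) and the triangle inequality give

$$
\Big|\sin2\alpha-\frac{\cal S}{\cal N}\Big|\le\frac{\delta}{1-\delta}\Big(1+\frac{|{\cal S}|}{\cal N}\Big). \tag{21}
$$

*Up to an error of second order in $r_*$ and $r_0$, $\sin2\alpha$ is the ratio of two linear combinations of measured rates.* Neither a final state phase nor the sign of $D$ is needed. For $3\pi^0$ an untagged, time-integrated upper limit suffices.

Replacing $M$ by $\sigma_z$ gives a test of the method. The quantity $|\langle C(z)+C(z')-\frac12C(z_*)\rangle|$ cannot exceed the square bracket in (20).

### *4.3 The size of the remainder*

To see why both ratios should be small, consider a pure $\rho\pi$ amplitude with an arbitrary line shape $\ell$:

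$$
A=A_+\ell(s_+)(s_0-s_-)+A_-\ell(s_-)(s_+-s_0)+A_0\ell(s_0)(s_--s_+). \tag{22}
$$

Apart from a common factor $\ell(x)(x-u)$, its values at $z,z',z_*$ are

$$
A_+-A_0,\qquad A_0-A_-,\qquad A_--A_+ .
$$

These add up to zero, so $r_0=0$ and $\sin2\alpha={\cal S}/{\cal N}$ exactly. The difference of the first two values is $A_++A_--2A_0$, the penguin-free combination appropriate to the convention (22) [9]. Thus *the $3\pi^0$ rate bounds the combined effect on $\sin2\alpha$ of everything omitted from (22).*

In this example

$$
r_*^2=\frac{2|A_+-A_-|^2}{|A_++A_--2A_0|^2},
$$

with numerator and denominator each summed over $B^0$ and $\bar B^0$. Factorization suggests that the tree amplitudes in $A_+$ and $A_-$ are comparable and nearly in phase [16], so that $r_*$ is small.

As an illustration, assume $r_*=0.28$ and $\alpha$ near $90^\circ$. Eq. (21) then limits the error on $\alpha$ to about $1^\circ$ for $r_0=0.1$, and to about $4^\circ$ for $r_0=0.3$. In an experiment both ratios would come from data.

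The amplitude (22) is exceptional in the sense of Section 3.2, since all values of $x$ give the same equation. Eq. (21) may then be used to choose among the solutions of (14).

## 5. Corrections

### *5.1 Strips of finite width*

Data are collected in strips around the medians. Let $z_y=(x+y,u,x-y)$ and $z_{*y}=(x+y,x-y,u)$, and define

$$
Y(y)=Q(a(z_y))+Q(a(z_y'))-\tfrac12Q(a(z_{*y})).
$$

Denote the even and odd doublets at $z_y$ by $e_y,o_y$, and those at $z_{*y}$ by $e_*,o_*$. Eq. (6) reads $a_{000}=e_y+e_{-y}+e_*$. The parallelogram law then gives the exact identity

$$
\begin{aligned}
\tfrac12[Y(y)+Y(-y)]={}&\tfrac12Q(a_{000})-{\rm Re}\,e_*^\dagger Ma_{000}\\
&+\tfrac12Q(e_y-e_{-y})+Q(o_y)+Q(o_{-y})-\tfrac12Q(o_*).
\end{aligned} \tag{23}
$$

The first line is bounded as in (20), because $\|e_*\|^2$ does not exceed the mean of $N$ at $z_{*y}$ and $z_{*,-y}$.

The second line is even in $y$ and vanishes at $y=0$. For smooth amplitudes it is therefore of order $y^2$. By (17), each of its terms is either proportional to the penguin amplitude $P_o$ or quadratic in the variation of $e$. The large term $|T_o|^2$ cancels at any width.

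The $y^2$ term can be removed using data alone. Let $X$ be $N$, $C$ or $S$, and let $X_b$ be its average over $|y|<b$. Taylor's theorem gives

$$
\Big|\tfrac13(4X_{b/2}-X_b)-X(0)\Big|\le\frac{b^4}{288}\max|\partial_y^4X| . \tag{24}
$$

Intervals of $x$ which contain narrow states may simply be omitted.

Eq. (14) is nonlinear and needs bins which are small in $x$ as well. Suppose that the binned quantities satisfy (11) at the true $\alpha$ up to a residual $\eta$. Put $L^2=(\Delta D)^2+(\Delta S)^2$, and assume $|\Delta N|+|\eta|<L$. The right-hand side of (11) has the form $L\cos(2\alpha-\phi_0)$. The mean value theorem for the arccosine shows that one root of (14) differs from $\alpha$ by at most

$$
|\delta\alpha|\le\frac{|\eta|}{2\sqrt{L^2-(|\Delta N|+|\eta|)^2}} . \tag{25}
$$

### *5.2 Electroweak penguins*

We use a known operator relation [17][18]. Let $\lambda_q=V_{qb}^*V_{qd}$, and neglect the small Wilson coefficients $c_7,c_8$. The $\Delta I=3/2$ Hamiltonian is then a single operator multiplied by $\lambda_u+\kappa\lambda_t$, where

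$$
\kappa=-\frac32\,\frac{c_9+c_{10}}{c_1+c_2}\simeq0.013 .
$$

Take $\lambda_u+\kappa\lambda_t$ as the CKM factor of $T$. The remaining term, proportional to $\lambda_t$, is again pure $\Delta I=1/2$. All our results therefore hold with $\alpha$ replaced by $\hat\alpha={\rm Arg}[-\lambda_t/(\lambda_u+\kappa\lambda_t)]$.

Since $-\lambda_u/\lambda_t=e^{-i\alpha}\sin\beta/\sin(\alpha+\beta)$, one finds

$$
\cot\alpha=\frac{\cot\hat\alpha+\kappa\cot\beta}{1-\kappa}. \tag{26}
$$

This is the shift known from $B\to\pi\pi$, somewhat below $2^\circ$, and it does not depend on $x$.

### *5.3 Isospin breaking*

Eq. (1) does not rely on isospin, and (14) uses only $P_o=0$. Hence isospin breaking in the tree amplitude, including $\Delta I=5/2$ terms, has no effect on (14). A similar property of the $\rho\pi$ analysis was noted in [8][18].

A nonzero $P_o$ on the medians does shift the result. From (9),

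$$
|K(z)|^2-|K(z')|^2=-16\sin\alpha\ {\rm Im}(G^*P_o).
$$

Together with (13) and (17) this gives, at first order and at a given $x$,

$$
\delta\alpha=-\sin\alpha\,\frac{{\rm Im}(G^*P_o)}{{\rm Im}(G^*T_o)}\quad\text{in (14)},\qquad
\delta\alpha=-\sin\alpha\ {\rm Re}\frac{P_o}{T_o}\quad\text{in }{\cal S}/{\cal N}. \tag{27}
$$

The second expression is for $r_0=0$. A violation of the second relation in (8) is covered by adding its relative size to $r_0$.

The ratio $P_o/T_o$ is suppressed both by isospin breaking and by the penguin-to-tree ratio. Taking these to be 1–2% and 0.2, we estimate a shift of $0.1^\circ$–$0.2^\circ$ in ${\cal S}/{\cal N}$, and up to $1/|\sin\psi|$ times more in (14). These numbers are estimates and not bounds.

The $\omega\to\pi^+\pi^-$ peak, where isospin breaking is large, does not affect the medians. At $z$ and $z'$ one has $s_0\ge0.75\ {\rm GeV}^2>m_\omega^2$, so that only its tail contributes. At $z_*$ the $\omega\pi^0$ amplitude vanishes because it is C-odd.

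## 6. Conclusion

Penguin amplitudes can be eliminated from $B^0\to\pi^+\pi^-\pi^0$ without a model of the Dalitz plot. On the medians this mode alone determines $\alpha$ through (14), generically up to $\alpha\to\pi/2-\alpha$. With an upper limit on $B^0\to3\pi^0$, eq. (20) determines $\sin2\alpha$ for any final state phases, with an error of second order which is fixed by data.

The gain over existing methods lies in the assumptions, and it has a statistical cost. The medians start on the upper flank of the $\rho$, so narrow strips contain only a small fraction of the events. The $3\pi^0$ limit is also demanding, since it involves a soft pion. We have made no simulation and do not claim a smaller statistical error than that of a full amplitude fit. With large samples, the two sum rules offer a measurement of $\alpha$ against which the resonance model of such a fit can be tested.
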